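\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lem}[theorem]{LEMMA}
\newtheorem{prop}[theorem]{PROPOSITION}
\newtheorem{corollary}[theorem]{COROLLARY}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{DEFINITION}
\newtheorem{rmk}[theorem]{REMARK}

\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title[Necessary and sufficient conditions for $F$-equivalence]
{Necessary and sufficient conditions for $F$-equivalence and rapid stabilization of linear systems}
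\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when a feedback can make the system $\partial_tu=\A u+Bw$ similar to $\partial_tv=(\A-\lambda)v$. If $\A$ generates a group, we prove that this $F$-equivalence holds for every real $\lambda$ if and only if the system is rapidly stabilizable. No spectral hypothesis and no admissibility of $B$ are needed. If $\A$ generates a semigroup with a Riesz basis of eigenvectors and the control is scalar, we characterize the $F$-equivalence, for arbitrary eigenvalues and every non-resonant $\lambda$, by the boundedness of two weighted Cauchy matrices. This gives the optimal range of parameters in a theorem of Hayat and Loko, and shows what becomes of that theorem for operators of order one.
\end{abstract}

\maketitle

\section{Introduction}

A stabilizing feedback brings a system back to equilibrium using only its current state. For a linear system
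\begin{equation}\label{eq:sys}
\partial_tu=\A u+Bw(t)
\end{equation}
on a Hilbert space, \emph{rapid stabilization} consists in finding feedbacks $w=Ku$ with arbitrarily large exponential decay rates. The problem is well understood when $\A$ generates a group and $B$ is admissible. Exact controllability then provides feedbacks through Gramians \cite{Sl,Ko,Ur,Ve,Ng}, and stabilizability is characterized by observability inequalities \cite{TWX,LWXY}. Without admissibility the usual Gramian is unbounded, and much less is known.

The \emph{$F$-equivalence} problem, also called Fredholm backstepping, asks for a feedback $K$ and an isomorphism $T$ such that
\begin{equation}\label{eq:Feq}
T(\A+BK)=(\A-\lambda)T .
\end{equation}
It has its origin in the finite-dimensional classification of Brunovsk\'y \cite{Br}. In infinite dimension it was first solved for particular equations \cite{CL,CGM}, and then for skew-adjoint operators of order $\alpha>1$ \cite{GHXZ}. Hayat and Loko \cite{HL} treated operators with a Riesz basis of eigenvectors whose eigenvalues grow and separate like $n^\alpha$, $\alpha>1$. If the coefficients of $B$ satisfy $1\lesssim|b_n|\lesssim n^\gamma$, they obtain \eqref{eq:Feq} in the Sobolev-type space $\Hs^r$ for non-resonant $\lambda>0$, provided that
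\begin{equation}\label{eq:HLrange}
\gamma<\frac{\alpha-1}{2},\qquad \frac12-\alpha+\gamma<r<\alpha-\frac12-\gamma .
\end{equation}
Their result includes systems that are neither admissible nor exactly controllable. Since then, Gagnon, Hayat, Marx, Xiang and Zhang \cite{GHMXZ} have used Cauchy matrices to make $T$ and $K$ explicit. They bound $T^{\pm1}$ by $Ce^{c\lambda^{1/\alpha}}$ along a sequence of values of $\lambda$, for self-adjoint or skew-adjoint $\A$ with $\alpha>1$ and $\gamma=0$. Boulard and Hayat \cite{BH} treat parabolic systems with a different target, in which finitely many modes are shifted. For $\alpha=1$, particular systems are studied in \cite{Zh,CHXZ}. The questions left open in \cite[Section 6]{HL} include the case $\alpha=1$, generalized eigenvectors, infinite multiplicities and weaker conditions on $B$.

In this paper we replace sufficient conditions by necessary and sufficient ones.
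\begin{itemize}
\item In the setting of \cite{HL}, the optimal range is $\gamma<\alpha-1$ and $1/2-\alpha<r<\alpha-1/2-\gamma$. Every real $\lambda$ is allowed, and the bound of \cite{GHMXZ} holds in the whole range (Theorem \ref{th:range}).
\item For any generator with a Riesz basis of eigenvectors, any scalar control and any non-resonant $\lambda$, \eqref{eq:Feq} is solvable exactly when two explicit matrices are bounded (Theorem \ref{th:crit}).
\item For any generator of a group and any number of controls, \eqref{eq:Feq} is solvable for all $\lambda$ exactly when \eqref{eq:sys} is rapidly stabilizable (Theorem \ref{th:group}).
\end{itemize}
By the last statement, the $F$-equivalence method applies to every time-reversible system that can be rapidly stabilized by a linear state feedback.

\section{Notation and assumptions}

\noindent\textbf{Notation.}\;
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ independent of the running variables, and $a\asymp b$ if $a\lesssim b\lesssim a$. The state space $X$ is a separable complex Hilbert space and $\A$ generates a $C^0$ semigroup on $X$. We set $X_{-1}=D(\A^*)'$ and extend $\A$ to an element of $\Lb(X,X_{-1})$. The control space $U$ is a Hilbert space and $B\in\Lb(U,X_{-1})$ has closed range. This is automatic when $U=\CC^m$, as in \cite{HL}. Removing useless controls, we take $B$ injective.

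\begin{defn}\label{def:loop}
A \emph{closed loop} of $(\A,B)$ is a generator $\tA$ of a $C^0$ semigroup on $X$ whose graph is contained in the closed subspace
\[
\M_B=\{(x,f)\in X\times X:\ f-\A x\in BU\}.
\]
The system is \emph{rapidly stabilizable} if for each $\mu>0$ some closed loop satisfies $\|e^{t\tA}\|\le C_\mu e^{-\mu t}$ for $t\ge0$. It is \emph{exponentially stabilizable} if this holds for one $\mu>0$. It is \emph{$F$-equivalent to $\A-\lambda$} if $T^{-1}(\A-\lambda)T$ is a closed loop for some isomorphism $T$ of $X$.
\end{defn}

A closed loop has the form $\tA=\A+BK$ with $K\in\Lb(D(\tA),U)$. When $K$ is defined on the whole space $X_B=\{x\in X:\A x\in X+BU\}$, which contains $D(\A)$, we give $\A+BK$ its maximal domain
\begin{equation}\label{eq:dom}
D(\A+BK)=\{x\in X_B:\ \A x+BKx\in X\}.
\end{equation}
For $U=\CC^m$, every closed loop is of this form with $K$ bounded on $D(\A)$ (Appendix \ref{app:K}). Definition \ref{def:loop} thus agrees with \cite[Definition 2.4]{HL}.

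We record two facts. First, since $BU$ is closed, it is the annihilator of $\ker B^*\subset D(\A^*)$. Hence
\begin{equation}\label{eq:dual}
(x,f)\in\M_B\iff\langle f,y\rangle=\langle x,\A^*y\rangle\quad\forall y\in\ker B^*.
\end{equation}
In particular, the adjoint of every closed loop extends $\A^*|_{\ker B^*}$. Second, the graph of a closed loop $\tA$ has codimension $\dim U$ in $\M_B$. Indeed, for large real $z$ the map $(x,f)\mapsto zx-f$ is a bijection from this graph onto $X$, and its kernel in $\M_B$ is $\{(x,zx):x\in(z-\A)^{-1}BU\}$.

A \emph{trajectory} is a function $u\in C^0([0,\tau];X)$ such that $u(t)-u(0)-\int_0^t\A u(s)\,ds\in BU$ for all $t$. In other words, $u$ solves \eqref{eq:sys} with $w$ the distributional derivative of a continuous function.

\medskip
\noindent\textbf{Assumptions.}\;
The following assumptions are used only where they are mentioned.
\begin{itemize}
\item[$(A_1)$] $\A$ has a Riesz basis of eigenvectors $(\varphi_n)_{n\ge1}$, with eigenvalues $\lambda_n$, and the control is scalar: $B=\sum_nb_n\varphi_n$.
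\item[$(A_2)$] There is $\alpha>1$ such that $1+|\lambda_n|\asymp n^\alpha$ and $|\lambda_n-\lambda_p|\gtrsim n^{\alpha-1}|n-p|$ for all $n,p$.
\end{itemize}
Under $(A_1)$ we use the equivalent norm that makes $(\varphi_n)$ orthonormal, and identify vectors with sequences. We set $\Lambda=\{\lambda_n:n\ge1\}$ and $\Hs^s=\{x:\sum n^{2s}|x_n|^2<\infty\}$. When $\Hs^s$ is the state space, it plays the role of $X$, and the coefficients of $B$ in its orthonormal basis $(n^{-s}\varphi_n)$ are $n^sb_n$.

\begin{defn}
A sequence $c=(c_n)$ is a \emph{Cauchy weight} if the $\lambda_n$ are distinct, the $c_n$ are non-zero, and the matrix
\[
\Cm(c)_{pn}=\frac{c_p}{c_n(\lambda_n-\lambda_p)}\quad(p\neq n),\qquad\Cm(c)_{nn}=0,
\]
is bounded on $\ell^2$.
\end{defn}

If $c$ is a Cauchy weight, so is any $c'$ with $|c_n'|\asymp|c_n|$. Moreover
\begin{equation}\label{eq:basic}
\sup_n\sum_{p\ne n}\frac1{|\lambda_n-\lambda_p|^2}\le\|\Cm(c)\|^2,\qquad
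\sum_n\frac{|c_n|^2+|c_n|^{-2}}{1+|\lambda_n|^2}<\infty .
\end{equation}
The first bound follows from $|\lambda_n-\lambda_p|^{-2}=|\Cm(c)_{pn}\Cm(c)_{np}|$ and the Cauchy--Schwarz inequality. The second comes from the first column and the first row. So, as soon as a Cauchy weight exists, $\Lambda$ is uniformly separated, and for a fixed $z_0\notin\Lambda$ we may define
\begin{equation}\label{eq:hd}
h(z)=\sum_p\Big(\frac1{z-\lambda_p}-\frac1{z_0-\lambda_p}\Big),\qquad
d_n=\lim_{z\to\lambda_n}\Big(h(z)-\frac1{z-\lambda_n}\Big).
\end{equation}
Adding the same constant to $h$ and to all the $d_n$ affects neither Theorem \ref{th:crit} nor its proof. Under $(A_2)$ we have $|\lambda_n-\lambda_p|\gtrsim|n-p|^\alpha$, and we choose this constant so that
\begin{equation}\label{eq:hd2}
h(z)=\sum_p\frac1{z-\lambda_p},\qquad d_n=\sum_{p\ne n}\frac1{\lambda_n-\lambda_p}.
\end{equation}
In that case $(d_n)$ is bounded.

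\section{Main results}

We begin with the optimal form of \cite[Theorems 3.1 and 3.3]{HL}.

\begin{theorem}\label{th:range}
Assume $(A_1)$ and $(A_2)$. Let $\beta\in\RR$ and $\gamma\ge0$ be such that
\begin{equation}\label{eq:env}
n^{-\beta}\lesssim|b_n|\lesssim n^{-\beta+\gamma},
\end{equation}
and suppose that
\begin{equation}\label{eq:range}
\gamma<\alpha-1,\qquad\frac12-\alpha<r<\alpha-\frac12-\gamma .
\end{equation}
For any $\lambda\in\RR$, set
\begin{equation}\label{eq:TK}
K_\lambda\varphi_n=-\frac{\lambda}{b_n}\prod_{p\ne n}\Big(1+\frac{\lambda}{\lambda_n-\lambda_p}\Big),\qquad
T_\lambda=\exp\big(\lambda(\Cm(b)+\diag(d_n))\big).
\end{equation}
Then $K_\lambda\in\Lb(\Hs^{\beta+1/2+\varepsilon},\CC)$ for all $\varepsilon>0$, and $T_\lambda$ is an isomorphism of $\Hs^{\beta+r}$. In this space,
\begin{equation}\label{eq:concl}
\A+BK_\lambda=T_\lambda^{-1}(\A-\lambda)T_\lambda,\qquad\|T_\lambda^{\pm1}\|\le Ce^{C|\lambda|^{1/\alpha}},
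\end{equation}
with equality of domains and with $C$ independent of $\lambda$.

The range \eqref{eq:range} is optimal. For any other pair $(\gamma,r)$, there is a system satisfying $(A_1)$, $(A_2)$ and \eqref{eq:env} that is $F$-equivalent to $\A-\lambda$ in $\Hs^{\beta+r}$ for no real $\lambda\ne0$.

In the class of systems whose eigenvalues lie on a line, both assertions hold with $\gamma\le\alpha-1$ in place of $\gamma<\alpha-1$.
\end{theorem}

\begin{rmk}[Multiple eigenvalues]
In \cite{HL} the state space is a sum of $m$ spaces, spanned by disjoint parts of the Riesz basis, each with its own scalar control. Since Theorem \ref{th:range} holds for every $\lambda$, it applies to all the summands with the same $\lambda$. The condition \eqref{eq:HLrange} is then replaced by \eqref{eq:range} in each of them.
\end{rmk}

Theorem \ref{th:range} rests on a criterion that assumes neither growth nor gaps.

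\begin{theorem}\label{th:crit}
Assume $(A_1)$ and let $\lambda\in\RR$. If
\begin{equation}\label{eq:crit}
(b_n)\quad\text{and}\quad(b_ne^{-\lambda d_n})\quad\text{are Cauchy weights},
\end{equation}
then $(\A,B)$ is $F$-equivalent to $\A-\lambda$. The converse holds whenever $\lambda$ is \emph{non-resonant}, that is, $\inf_{n,p}|\lambda_n-\lambda_p+\lambda|>0$.
\end{theorem}

For groups, the basis of eigenvectors and the restriction to one control can be dropped as well.

\begin{theorem}\label{th:group}
Assume that $\A$ generates a $C^0$ group. The following are equivalent.
\begin{itemize}
\item[(i)] $(\A,B)$ is $F$-equivalent to $\A-\lambda$ for every $\lambda\in\RR$.
\item[(ii)] $(\A,B)$ is rapidly stabilizable.
\item[(iii)] There are a closed loop $\tA$ and $\tau>0$ such that $\|e^{-\tau\A}e^{\tau\tA}\|<1$.
\item[(iv)] There are $\tau>0$ and $\Phi:[0,\tau]\to\Lb(X)$, with $\Phi(0)=I$ and $\Phi(\tau)=0$, such that $\Phi(\cdot)x$ is a trajectory for every $x\in X$.
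\end{itemize}
If $\A$ is skew-adjoint, they are also equivalent to exponential stabilizability.
\end{theorem}

\begin{corollary}[Rapid stabilization]\label{cor}
Assume $(A_1)$, and assume that either $(A_2)$ holds or $\A$ generates a group. Then the $F$-equivalence to $\A-\lambda$ holds for one non-resonant $\lambda$ if and only if it holds for all $\lambda\in\RR$, and if and only if $b$ is a Cauchy weight. If $\A$ generates a group, this condition is also necessary and sufficient for rapid stabilizability.
\end{corollary}

\subsection{Comparison with controllability conditions}

Let $\A$ generate a group. If $B$ is admissible and the system is exactly controllable, the control of minimal $L^2$ norm gives (iv). Such systems are therefore $F$-equivalent to all their shifts, even if $\A$ has Jordan blocks or no eigenvector at all. For skew-adjoint $\A$ this special case is contained in the Gramian method, whose closed loop is similar to a shift of $-\A^*$ (see \cite{Ur,Ng}). The new content of Theorem \ref{th:group} lies in the remaining cases.

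For groups with bounded $B$ and $K$, rapid stabilizability implies exact controllability \cite{Za}. It was observed in \cite{HL} that this fails for unbounded feedbacks. Assertion (iv) restores the equivalence: one has to ask for a continuous state, depending linearly on the initial datum, instead of an $L^2$ control.

\subsection{Application to the Schr\"odinger equation}

Consider on $(0,1)$, with Dirichlet conditions and a complex-valued control,
\[
i\partial_tu=-\partial_x^2u-\pi^2u+w(t)\mu(x)\varphi_1(x),\qquad\varphi_n(x)=\sqrt2\sin(n\pi x).
\]
Here $\lambda_n=-i\pi^2(n^2-1)$ and $|b_n|=|\langle\mu\varphi_1,\varphi_n\rangle_{L^2}|$. If $\mu\in H^3(0,1)$, then $|b_n|\lesssim n^{-3}$ \cite{CGM}. Rapid stabilization in $\Hs^3$ is obtained in \cite{HL} when $|b_n|\gtrsim n^{-7/2+\varepsilon}$. By Theorem \ref{th:range} with $\beta=4$, $\gamma=1$ and $r=-1$, it suffices that
\[
|b_n|\gtrsim n^{-4}.
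\]
When $|b_{2n}|\asymp n^{-3}$ this bound is also necessary, by Corollary \ref{cor} applied to the entries next to the diagonal.

\subsection{Application to operators of order one}

Consider first $\partial_tu+\partial_xu=w(t)\phi$ on $\RR/2\pi\mathbb Z$, where $\phi\in H^{-1}$ has Fourier coefficients $(b_n)_{n\in\mathbb Z}$. Then $b$ is a Cauchy weight exactly when the discrete Hilbert transform is bounded on $\ell^2(\mathbb Z,|b_n|^2)$. By the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}, this means that
\begin{equation}\label{eq:A2}
\sup_{I}\ \frac1{|I|^2}\sum_{n\in I}|b_n|^2\sum_{n\in I}|b_n|^{-2}<\infty ,
\end{equation}
where $I$ ranges over the finite intervals of $\mathbb Z$. So \eqref{eq:A2} characterizes exponential stabilizability, rapid stabilizability and $F$-equivalence in $L^2$. For $|b_n|\asymp(1+|n|)^a$ it reads $|a|<1/2$. After normalizing the state space, the hypothesis of \cite{Zh} corresponds to $a=0$. Muckenhoupt weights appear in the related problem of finite-rank perturbations of generators in \cite{GL}.

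Consider next $\lambda_n=-n$, with all $b_n\neq0$. This system is rapidly stabilizable, by moving finitely many eigenvalues. However, \emph{it is $F$-equivalent to $\A-\lambda$ for no $\lambda\ge1$}. Indeed, $d_n=-\log n+O(1)$. For non-integer $\lambda$, Theorem \ref{th:crit} and \eqref{eq:basic} would give $\sum n^{2\lambda-2}|b_n|^2<\infty$ and $\sum n^{-2}|b_n|^{-2}<\infty$. Then $\sum n^{\lambda-2}<\infty$ by Cauchy--Schwarz, so $\lambda<1$. For integer $\lambda$, note that $(-n-\A)x=wb$ forces $w=0$. The eigenvectors of the closed loop would then be the $\varphi_n$ with $n>\lambda$, which are not complete. Thus the theorem of \cite{HL} is false for $\alpha=1$, even for self-adjoint $\A$ and $b_n=1$.

\section{Strategy and outline}

\noindent\textbf{Principle of the approach.}\;
A feedback does not change $\M_B$, so we work with this space instead of solving for $K$. For a scalar control, $\M_B$ is determined by the curve $z\mapsto(z-\A)^{-1}B$, and an $F$-equivalence translates the parameter $z$. The generator of these translations is $\Cm(b)+\diag(d_n)$, an infinite version of the differentiation matrix of Lagrange interpolation. We therefore obtain $T$ from a linear differential equation in $\lambda$. Its invertibility is then automatic, and no compactness argument is needed. Cauchy matrices and the products in \eqref{eq:TK} were brought into Fredholm backstepping in \cite{GHMXZ}. Such products are also classical in pole placement \cite{XS}.

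For a general group, we write the shift as a product of two reflections $\A\mapsto-\A^*-2\omega$. The Gramian method realizes such a reflection by a positive operator. Without admissibility we realize it by an operator that is not self-adjoint but has a coercive real part. The model for this construction is the Helson--Szeg\H{o} theorem \cite{HS}, in which a weight is compared with the real part of an analytic function.

\medskip
\noindent\textbf{Outline.}\;
In Section \ref{sec:5}, Steps 1--3 prove Theorem \ref{th:crit} and Steps 4--6 deduce Theorem \ref{th:range}. Section \ref{sec:6} proves Theorem \ref{th:group}, independently of Section \ref{sec:5}, and then Corollary \ref{cor}.

\section{Proof of Theorems \ref{th:range} and \ref{th:crit}}\label{sec:5}

For a Cauchy weight $c$, which belongs to $X_{-1}$ by \eqref{eq:basic}, and for $z\notin\Lambda$, set
\[
u_c(z)=(z-\A)^{-1}c=\Big(\frac{c_p}{z-\lambda_p}\Big)_{p\ge1}\in X .
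\]

\begin{lem}\label{lem:dense}
When $z$ ranges over a dense subset of $\CC\setminus\Lambda$, the pairs $(u_c(z),zu_c(z))$ span a dense subspace of $\M_c$.
\end{lem}

\begin{proof}
Each pair lies in $\M_c$ and spans a complement of the graph of $\A$ in $\M_c$. Multiplied by $z-\lambda_n$, the pair tends to $c_n(\varphi_n,\lambda_n\varphi_n)$ as $z\to\lambda_n$. So the closed span also contains the graph of $\A$.
\end{proof}

\subsection{Step 1: condition \eqref{eq:crit} is sufficient}

Assume \eqref{eq:crit}, and set $b^t=(b_ne^{-td_n})$ for $t$ between $0$ and $\lambda$. Each finite section of $\Cm\big((b_ne^{-\zeta\re d_n})\big)$ is an entire function of $\zeta$. Its norm equals that of the same section of $\Cm(b^{\re\zeta})$. The three lines theorem therefore gives
\[
\|\Cm(b^t)\|\le\max\big(\|\Cm(b)\|,\|\Cm(b^\lambda)\|\big).
\]
Since $|\Cm(b^t)_{pn}|\le|\Cm(b)_{pn}|+|\Cm(b^\lambda)_{pn}|$, each column is continuous in $t$ with values in $\ell^2$. Thus $t\mapsto\Cm(b^t)$ is strongly continuous, and the equation
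\begin{equation}\label{eq:ode}
\dot x(t)=\Cm(b^t)x(t)
\end{equation}
is well posed in $X$, forward and backward. Let $T(t):x(0)\mapsto x(t)$ be its flow. It is an isomorphism.

For any Cauchy weight $c$, partial fractions and \eqref{eq:hd} give
\begin{equation}\label{eq:key}
\begin{split}
\big(\Cm(c)u_c(z)\big)_p&=\frac{c_p}{z-\lambda_p}\sum_{n\ne p}\Big(\frac1{z-\lambda_n}-\frac1{\lambda_p-\lambda_n}\Big)\\
&=\frac{c_p}{z-\lambda_p}\Big(h(z)-d_p-\frac1{z-\lambda_p}\Big).
\end{split}
\end{equation}
Fix $z$ with $\im z\notin\im\Lambda$, and set
\[
\theta_t(z)=\exp\int_0^th(z+s)\,ds,\qquad x(t)=\theta_t(z)\,u_{b^t}(z+t).
\]
The logarithmic derivative of $x_p(t)$ is $h(z+t)-d_p-(z+t-\lambda_p)^{-1}$. By \eqref{eq:key}, $x$ satisfies \eqref{eq:ode} coordinatewise. It is continuous with values in $X$, because $|b^t_p|\le|b_p|+|b_p^\lambda|$. It therefore solves the integral form of \eqref{eq:ode} in $X$, and with $T=T(\lambda)$,
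\begin{equation}\label{eq:transl}
Tu_b(z)=\theta_\lambda(z)\,u_{b^\lambda}(z+\lambda).
\end{equation}
By Lemma \ref{lem:dense}, the isomorphism
\begin{equation}\label{eq:hatT}
\widehat T:(x,f)\mapsto(Tx,Tf+\lambda Tx)
\end{equation}
of $X\times X$ maps $\M_b$ onto $\M_{b^\lambda}$. The latter contains the graph of $\A$, whose preimage is the graph of $T^{-1}(\A-\lambda)T$. This operator is thus a closed loop.

\subsection{Step 2: $b$ has to be a Cauchy weight}

Suppose that $\tA=T^{-1}(\A-\lambda)T$ is a closed loop and that $|\lambda_n-\lambda_p+\lambda|\ge\delta>0$ for all $n,p$. We use the Fourier solution of Sylvester's equation from \cite{BDM}.

Choose $\chi\in C_c^\infty(\CC\setminus\{0\})$ with $\sum_{j\ge0}\chi(2^{-j}\zeta)=1$ for $|\zeta|\ge\delta$, and set $\psi(\zeta)=\chi(\zeta)/\zeta$. Then $1/\zeta=\sum_{j\ge0}2^{-j}\psi(2^{-j}\zeta)$ for $|\zeta|\ge\delta$. Dilations preserve the $L^1$ norm of the Fourier transform, so there is $g\in L^1(\CC)$ with
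\[
\frac1\zeta=\int_\CC g(\xi)e^{i\re(\bar\xi\zeta)}\,d\xi,\qquad|\zeta|\ge\delta .
\]
Let $U_\xi$ be the unitary operator $\varphi_n\mapsto e^{i\re(\bar\xi\lambda_n)}\varphi_n$. The bounded operator
\[
D'=\int_\CC g(\xi)e^{i\re(\bar\xi\lambda)}U_\xi^*TU_\xi\,d\xi
\]
has entries $T_{pn}/(\lambda_n-\lambda_p+\lambda)$. Hence $D=T^{-1}D'$ is bounded and $D\varphi_n=(\lambda_n-\tA)^{-1}\varphi_n$. As $\tA$ is a closed loop, there is $w_n\in\CC$ such that
\[
(\lambda_n-\A)D\varphi_n=\varphi_n+w_nb .
\]
The $n$-th coordinate gives $w_nb_n=-1$, so no $b_n$ vanishes. For $p\ne n$, the $p$-th coordinate gives $(\lambda_n-\lambda_p)D_{pn}=-b_p/b_n\ne0$. So the eigenvalues are distinct and $\Cm(b)=\diag(D_{nn})-D$ is bounded.

\subsection{Step 3: $(b_ne^{-\lambda d_n})$ has to be a Cauchy weight}

We keep the hypotheses of Step 2 and define $\widehat T$ by \eqref{eq:hatT}. The space $\widehat T\M_b$ contains the graph of $\A$ with codimension one. It is therefore equal to $\M_{b'}$, where $b'=f-\A x$ for any element $(x,f)$ outside this graph. It also contains the graph of $T(\A+\lambda)T^{-1}$. Step 2, applied to $(\A,b')$ and $-\lambda$, shows that $b'$ is a Cauchy weight. It remains to prove that $|b_n'|\asymp|b_ne^{-\lambda d_n}|$.

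The set $\Sigma=\Lambda\cup(\Lambda-\lambda)$ is uniformly separated. For $z\notin\Sigma$ the pair $(Tu_b(z),(z+\lambda)Tu_b(z))$ lies in $\M_{b'}$. Hence
\begin{equation}\label{eq:theta}
Tu_b(z)=\theta(z)u_{b'}(z+\lambda),\qquad|\theta(z)|\asymp\frac{\|u_b(z)\|}{\|u_{b'}(z+\lambda)\|},
\end{equation}
with $\theta$ holomorphic and non-zero outside $\Sigma$. By \eqref{eq:theta}, $\theta$ has simple poles on $\Lambda$ and simple zeros on $\Lambda-\lambda$. The same is true of
\[
\Theta(z)=\prod_p(1+\zeta_p)e^{-\lambda/(z_0-\lambda_p)}=e^{\lambda h(z)}\prod_p(1+\zeta_p)e^{-\zeta_p},\qquad\zeta_p=\frac\lambda{z-\lambda_p}.
\]
Thus $\theta=e^{q}\Theta$ with $q$ entire. We claim that $q$ is constant.

Choose $\rho>0$ such that the discs of radius $2\rho$ centered on $\Sigma$ are disjoint, and let $\Omega=\{z:\operatorname{dist}(z,\Sigma)\ge\rho\}$. If $\lambda_n$ is an eigenvalue closest to $z$, then $|z-\lambda_p|\ge|\lambda_n-\lambda_p|/2$ for all $p$. By \eqref{eq:basic}, the sequence $((z-\lambda_p)^{-1})_p$ is therefore bounded in $\ell^2$, uniformly in $z\in\Omega$. This has two consequences.

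First, for $z\in\Omega$ the $\zeta_p$ stay in a fixed compact subset of $\CC\setminus\{-1\}$, on which $|\log|1+\zeta|-\re\zeta|\lesssim|\zeta|^2$. So
\begin{equation}\label{eq:Theta}
|\Theta(z)|\asymp|e^{\lambda h(z)}|\quad\text{on }\Omega .
\end{equation}
Second, the sequence tends weakly to $0$ in $\ell^2$ as $|z|\to\infty$ in $\Omega$. So
\[
h(z)=(z_0-z)\sum_p\frac1{(z-\lambda_p)(z_0-\lambda_p)}=o(|z|)\quad\text{on }\Omega .
\]
On $\Omega$ we also have $\|u_b(z)\|\lesssim1+|z|$ and $\|u_{b'}(z+\lambda)\|\gtrsim(1+|z|)^{-1}$, whence $|\theta(z)|\lesssim(1+|z|)^2$. It follows that $\re q(z)\le o(|z|)$ on $\Omega$, and then on $\CC$ by the maximum principle. By the Borel--Carath\'eodory inequality, $q$ is constant.

Now let $|z-\lambda_n|=\rho$. The numbers $|z-\lambda_p|$ and $|z+\lambda-\lambda_p|$ are $\gtrsim|\lambda_n-\lambda_p|$ for $p\ne n$, and $\asymp1$ for $p=n$. Since the columns of $\Cm(b)$ and $\Cm(b')$ are bounded in $\ell^2$, we get $\|u_b(z)\|\asymp|b_n|$ and $\|u_{b'}(z+\lambda)\|\asymp|b_n'|$. Moreover, by \eqref{eq:basic},
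\[
h(z)-d_n=\frac1{z-\lambda_n}+\sum_{p\ne n}\frac{\lambda_n-z}{(z-\lambda_p)(\lambda_n-\lambda_p)}=O(1).
\]
Then \eqref{eq:theta} and \eqref{eq:Theta} give $|b_n/b_n'|\asymp|e^{\lambda d_n}|$. This completes the proof of Theorem \ref{th:crit}. \qed

\subsection{Step 4: explicit formulas for $T$ and $K$}

\begin{prop}\label{prop:expl}
Assume $(A_1)$, $(A_2)$ and that $b$ is a Cauchy weight. Then the series $K_\lambda x=\sum x_nK_\lambda\varphi_n$ converges absolutely on $X_B$, and \eqref{eq:concl} holds in $X$ for every $\lambda\in\RR$.
\end{prop}

\begin{proof}
Let $\pi_n$ be the product in \eqref{eq:TK}, and $\pi_{np}$ the same product without the factor of index $p$. These products and all their partial products are bounded in modulus by
\begin{equation}\label{eq:prod}
\prod_{j\ge1}\big(1+C|\lambda|j^{-\alpha}\big)^2\le\exp\Big(2\int_0^\infty\log(1+C|\lambda|s^{-\alpha})\,ds\Big)=e^{C'|\lambda|^{1/\alpha}}.
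\end{equation}
Since $(d_n)$ is bounded, Step 1 applies for every $\lambda$. By \eqref{eq:ode}, the operator $\diag(e^{td_n})T(t)$ is the flow of $\dot x=(\Cm(b)+\diag(d_n))x$, so it equals $T_t$. With \eqref{eq:hd2}, identity \eqref{eq:transl} becomes
\begin{equation}\label{eq:transl2}
T_\lambda u_b(z)=\theta_\lambda(z)u_b(z+\lambda),\qquad
\theta_\lambda(z)=\prod_p\Big(1+\frac\lambda{z-\lambda_p}\Big)=1+\sum_n\frac{\lambda\pi_n}{z-\lambda_n}.
\end{equation}
The last equality follows from the partial fraction expansion of the finite products and dominated convergence. It says that $\theta_\lambda(z)=1-K_\lambda u_b(z)$.

By \eqref{eq:basic} and \eqref{eq:prod}, $K_\lambda$ converges absolutely and is bounded on $D(\A)$. Let $(x,f)\in\M_b$ and write $f=\A x+wb$. Then $x=(z-\A)^{-1}(zx-f)+wu_b(z)$. So $K_\lambda x$ converges absolutely and depends continuously on $(x,f)$. We claim that
\begin{equation}\label{eq:opeq}
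T_\lambda f-(\A-\lambda)T_\lambda x=(w-K_\lambda x)\,b\quad\text{in }X_{-1}.
\end{equation}
For $(x,f)=(u_b(z),zu_b(z))$ we have $w=1$, and both sides equal $\theta_\lambda(z)b$. Lemma \ref{lem:dense} gives the general case. By \eqref{eq:opeq}, an element of $\M_b$ lies in the graph of $T_\lambda^{-1}(\A-\lambda)T_\lambda=T(\lambda)^{-1}(\A-\lambda)T(\lambda)$ if and only if $w=K_\lambda x$. This graph is contained in $\M_b$ by Step 1. This proves the identity in \eqref{eq:concl}, with the domain \eqref{eq:dom}.

Multiply \eqref{eq:transl2} by $z-\lambda_n$ and let $z\to\lambda_n$ in each coordinate. We find $(T_\lambda)_{nn}=\pi_n$ and, for $p\neq n$,
\[
(T_\lambda)_{pn}=\lambda\,\Cm(b)_{pn}\pi_{np}=\lambda\,\Cm(b)_{pn}\pi_n-\lambda^2\,\frac{\Cm(b)_{pn}\pi_{np}}{\lambda_n-\lambda_p}.
\]
By \eqref{eq:basic} and Cauchy--Schwarz, the row and column sums of $|\Cm(b)_{pn}|/|\lambda_n-\lambda_p|$ are at most $\|\Cm(b)\|^2$. Schur's test and \eqref{eq:prod} give
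\[
\|T_\lambda\|\le\big(1+|\lambda|\,\|\Cm(b)\|\big)^2e^{C'|\lambda|^{1/\alpha}}.
\]
Finally, $T_\lambda^{-1}=T_{-\lambda}$.
\end{proof}

\subsection{Step 5: the Cauchy matrix is bounded in the range \eqref{eq:range}}

By \eqref{eq:env} and \eqref{eq:prod}, $|K_\lambda\varphi_n|\lesssim n^\beta$, so $K_\lambda$ is bounded on $\Hs^{\beta+1/2+\varepsilon}$. Set $c_n=n^{\beta+r}b_n$, so that $n^r\lesssim|c_n|\lesssim n^{r+\gamma}$. The matrix of $\Cm(b)$ in the orthonormal basis of $\Hs^{\beta+r}$ is $\Cm(c)$. By Proposition \ref{prop:expl}, it suffices to show that $c$ is a Cauchy weight.

Let $\Cm^{ij}$ be the block of $\Cm(c)$ with $2^i\le p<2^{i+1}$ and $2^j\le n<2^{j+1}$. If $|i-j|\ge2$, then $|\lambda_n-\lambda_p|\gtrsim2^{\alpha\max(i,j)}$, and the Hilbert--Schmidt norm gives
\[
\|\Cm^{ij}\|\lesssim\frac{2^{i(r+\gamma+1/2)}\,2^{j(1/2-r)}}{2^{\alpha\max(i,j)}}
=2^{(\gamma+1-\alpha)\min(i,j)}\times
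\begin{cases}2^{-(i-j)(\alpha-1/2-\gamma-r)},&i>j,\\ 2^{-(j-i)(\alpha-1/2+r)},&j>i.\end{cases}
\]
If $|i-j|\le1$, then $\|\Cm^{ij}\|\lesssim2^{j\gamma}\|H^{ij}\|$, where $H^{ij}$ is the same block of the matrix $((\lambda_n-\lambda_p)^{-1})_{p\ne n}$. Schur's test and $(A_2)$ give $\|H^{ij}\|\lesssim(j+1)2^{-j(\alpha-1)}$. Under \eqref{eq:range} we thus have $\|\Cm^{ij}\|\lesssim2^{-\eta|i-j|}$ for some $\eta>0$, and $\Cm(c)$ is bounded.

For eigenvalues on a line we use the Hilbert inequality of Montgomery and Vaughan \cite{MV}: if real numbers $t_n$ are $\delta$-separated, the matrix $((t_n-t_p)^{-1})_{p\ne n}$ has norm at most $\pi/\delta$. It removes the factor $j+1$, so $\gamma=\alpha-1$ is allowed.

\subsection{Step 6: the range is optimal}

Take first $\lambda_n=in^\alpha$, for which every real $\lambda\ne0$ is non-resonant.
\begin{itemize}
\item If $r\ge\alpha-1/2-\gamma$, take $b_n=n^{\gamma-\beta}$. Then $B\notin\Hs^{\beta+r-\alpha}$. If $x$ and $\A x+Bw$ both belong to $\Hs^{\beta+r}$, this forces $w=0$. The only closed loop is $\A$, which is not similar to $\A-\lambda$.
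\item If $r\le1/2-\alpha$, take $b_n=n^{-\beta}$. Then $c$ violates \eqref{eq:basic}, and Theorem \ref{th:crit} applies.
\item If $\gamma>\alpha-1$ and $r<\alpha-1/2-\gamma$, let $b_n$ alternate between $n^{-\beta}$ and $n^{\gamma-\beta}$. Then the entries $\Cm(c)_{n+1,n}$ are unbounded, and Theorem \ref{th:crit} applies.
\end{itemize}
This settles the case of eigenvalues on a line.

There remains the case $\gamma=\alpha-1$, $r<1/2$, for general eigenvalues. We use the four-corner Cantor set \cite{Ga}. Let
\[
(\kappa_0,\kappa_1,\kappa_2,\kappa_3)=(2-i)\cdot(0,i,1,1+i)=(0,\,1+2i,\,2-i,\,3+i).
\]
For an integer $l=\sum_j\epsilon_j4^j$ written in base $4$, set $z_l=\sum_j\kappa_{\epsilon_j}4^j$. Then $\re z_l=l$ and $|\im z_l|\le2l$. Let $H_k$ be the matrix $((z_n-z_p)^{-1})_{0\le p,n<4^k}$, with zero diagonal.

\begin{lem}
We have $\|H_k\|\gtrsim\sqrt k$.
\end{lem}

\begin{proof}
Melnikov's identity \cite{Me} states that, for distinct $y_1,y_2,y_3\in\CC$,
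\[
\sum_{s\in\mathfrak S_3}\frac1{(y_{s(1)}-y_{s(2)})\overline{(y_{s(1)}-y_{s(3)})}}=\frac1{R(y_1,y_2,y_3)^2},
\]
where $R\in(0,\infty]$ is the circumradius. With $\mathbf 1=(1,\dots,1)$, it yields
\[
\|H_k\mathbf 1\|^2\ge\sum_{l<n<p<4^k}R(z_l,z_n,z_p)^{-2}.
\]
Fix $j<k$. There are $4^{k-j-1}4^{3j}$ triples whose digits agree above rank $j$ and equal $0,1,2$ at rank $j$. After a translation and a division by $(2-i)4^j$, the three points lie in the squares $E$, $i+E$ and $1+E$, where $E=[0,1/3]+i[0,1/3]$. They form a triangle with area at least $1/6$ and sides at most $2$. So $R\lesssim4^j$ for these triples, and they contribute $\gtrsim4^k$. Summing over $j$ gives $\|H_k\mathbf 1\|^2\gtrsim k4^k=k\|\mathbf 1\|^2$.
\end{proof}

The average of $1_SH_k1_{S^c}$ over all subsets $S$ of $\{0,\dots,4^k-1\}$ is $H_k/4$. So some subset $S_k$ satisfies $\|1_{S_k}H_k1_{S_k^c}\|\gtrsim\sqrt k$. Let $a_0=1$ and $a_{k+1}=a_k+3\cdot4^{k\alpha}$. For $4^k\le n<4^{k+1}$, set
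\[
\mu_n=a_k+4^{k(\alpha-1)}z_{n-4^k},\qquad\lambda_n=-e^{i\varepsilon}\mu_n,\qquad
b_n=\begin{cases}n^{\alpha-1-\beta}&\text{if }n-4^k\in S_k,\\ n^{-\beta}&\text{otherwise.}\end{cases}
\]
We have $\re(\mu_{n+1}-\mu_n)=4^{k(\alpha-1)}\asymp n^{\alpha-1}$ and $|\im\mu_n|\le2\re\mu_n$. Hence $(A_2)$ holds, and $\re\lambda_n<0$ for small $\varepsilon$. We choose $\varepsilon$ so that no difference $\lambda_n-\lambda_p$, $n\neq p$, is real. These differences form a locally finite set, so every real $\lambda\ne0$ is non-resonant.

The block of $\Cm(c)$ with rows $4^k+S_k$ and columns $4^k+S_k^c$ has norm $\asymp\|1_{S_k}H_k1_{S_k^c}\|$, which is unbounded. Theorem \ref{th:crit} concludes the proof of Theorem \ref{th:range}. \qed

\section{Proof of Theorem \ref{th:group}}\label{sec:6}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. If $\A$ is skew-adjoint, $e^{-\tau\A}$ is unitary, and (iii) means that some closed loop is exponentially stable. We prove (iii)$\Rightarrow$(iv) in Step 1 and (iv)$\Rightarrow$(i) in Steps 2--4.

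\subsection{Step 1: from stabilization to control}

We follow Russell's principle \cite{Ru}. Set $E=e^{-\tau\A}e^{\tau\tA}$ and
\[
\Phi(t)=\big(e^{t\tA}-e^{t\A}E\big)(I-E)^{-1}.
\]
The orbits of $\A$ and $\tA$ are trajectories, $\Phi(0)=I$ and $\Phi(\tau)=0$. This gives (iv).

\subsection{Step 2: a bounded substitute for the Gramian}

\begin{lem}\label{lem:G}
Assume (iv). For every $\omega\in\RR$ there is a self-adjoint coercive $G\in\Lb(X)$ such that $\re\langle G(\A^*+\omega)y,y\rangle=0$ for all $y\in\ker B^*$.
\end{lem}

\begin{proof}
Extend $\Phi$ by $\Phi(t)=e^{t\A}-\Phi(t+\tau)e^{-\tau\A}$ on $[-\tau,0]$, and by $0$ outside $[-\tau,\tau]$. The extension is strongly continuous on $\RR$, hence bounded, and each $\Phi(\cdot)x$ is a trajectory on $\RR$. Define
\[
\langle Gx,y\rangle=\int_\RR e^{2\omega t}\langle\Phi(t)^*x,\Phi(t)^*y\rangle\,dt .
\]
For $t\in[-\tau,0]$ we have $e^{t\A^*}y=\Phi(t)^*y+e^{-\tau\A^*}\Phi(t+\tau)^*y$. So $\|y\|\lesssim\|\Phi(t)^*y\|+\|\Phi(t+\tau)^*y\|$, and integrating the square shows that $G$ is coercive.

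Let $y\in\ker B^*$. For every $x$ we have $\frac d{dt}\langle\Phi(t)x,y\rangle=\langle\Phi(t)x,\A^*y\rangle$. So the compactly supported function $v(t)=e^{\omega t}\Phi(t)^*y$ belongs to $H^1(\RR;X)$, with $v'(t)=e^{\omega t}\Phi(t)^*(\A^*+\omega)y$. Hence $\re\langle G(\A^*+\omega)y,y\rangle=\re\int_\RR\langle v',v\rangle\,dt=0$.
\end{proof}

\subsection{Step 3: construction of a reflection}

Lemma \ref{lem:G} gives a Lyapunov identity when both arguments lie in $\ker B^*$. The key point is to free one of the two arguments.

\begin{prop}\label{prop:Q}
Let $L$ generate a $C^0$ group on $X$, and assume that $e^{tL}$ or $e^{-tL}$ is exponentially stable. Let $\mathcal Y$ be a subspace of $D(L)$, closed for the graph norm. Let $G\in\Lb(X)$ be self-adjoint and coercive, with $\re\langle GLy,y\rangle=0$ on $\mathcal Y$. Then there is an isomorphism $Q$ of $X$ such that
\begin{equation}\label{eq:Q}
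\langle QLx,y\rangle+\langle Qx,Ly\rangle=0,\qquad\forall x\in D(L),\ \forall y\in\mathcal Y .
\end{equation}
\end{prop}

\begin{proof}
Replacing $L$ by $-L$ if necessary, we assume that $e^{tL}$ is exponentially stable. For $R\in\Lb(X)$ and $x,y\in D(L)$, set
\[
[R](x,y)=\langle RLx,y\rangle+\langle Rx,Ly\rangle,\qquad\mathcal I(R)=\int_0^\infty e^{tL^*}Re^{tL}\,dt .
\]
Then $[\mathcal I(R)](x,y)=-\langle Rx,y\rangle$. Since $L$ generates a group, $\mathcal I(I)$ is coercive. Choose $c>0$ such that $P=c\,\mathcal I(I)\ge G+I$, and set
\[
V=(P-G)^{1/2},\qquad W=-\tfrac c2V^{-1}.
\]
Define an operator $S$ with domain $V\mathcal Y$ by $SVy=VLy-Wy$. It is closed, and
\[
2\re\langle SVy,Vy\rangle=[P](y,y)-[G](y,y)+c\|y\|^2=0 .
\]
By Lemma \ref{lem:ext}, $S$ has a skew-adjoint extension $J$ on a Hilbert space $Z\supset X$. From now on we regard $V$ and $W$ as operators from $X$ to $Z$, so that $V^*V=P-G$ and $V^*W=-\frac c2I$.

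Let $Y=-\int_0^\infty e^{-tJ}We^{tL}\,dt\in\Lb(X,Z)$. It satisfies
\[
e^{sJ}Y=Ye^{sL}-\int_0^se^{(s-t)J}We^{tL}\,dt .
\]
Differentiating at $s=0$ shows that $YD(L)\subset D(J)$ and gives the first of the identities
\begin{equation}\label{eq:YF}
YLx=JYx+Wx\quad(x\in D(L)),\qquad FLy=JFy\quad(y\in\mathcal Y),
\end{equation}
where $F=V-Y$. The second follows by subtracting the first from $VLy=JVy+Wy$.

Now set $Q_1=\frac12(P-Y^*Y)-F^*Y$. Expanding $P-G=(F+Y)^*(F+Y)$, we find
\[
Q_1+Q_1^*=G+F^*F\ge G .
\]
Let $x\in D(L)$ and $y\in\mathcal Y$. By \eqref{eq:YF} and the skew-adjointness of $J$,
\begin{align*}
[Y^*Y](x,y)&=\langle Wx,Yy\rangle+\langle Yx,Wy\rangle,\\
[F^*Y](x,y)&=\langle Wx,Fy\rangle=-\tfrac c2\langle x,y\rangle-\langle Wx,Yy\rangle .
\end{align*}
Together with $[P](x,y)=-c\langle x,y\rangle$, this gives
\[
[Q_1](x,y)=\langle Rx,y\rangle,\qquad R=\tfrac12(Y^*W-W^*Y).
\]
Therefore $Q=Q_1+\mathcal I(R)$ satisfies \eqref{eq:Q}. Since $R$ is skew-adjoint, so is $\mathcal I(R)$. Hence $Q+Q^*\ge G$, and $Q$ is an isomorphism by the Lax--Milgram lemma.
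\end{proof}

\subsection{Step 4: two reflections give a shift}

Let $\A_1$ be a closed loop that generates a group. Let $\omega\in\RR$ be such that $L=\A_1^*+\omega$ or $-L$ generates an exponentially stable semigroup. By \eqref{eq:dual}, $L$ extends the closed operator $(\A^*+\omega)|_{\ker B^*}$. So Proposition \ref{prop:Q} applies with $\mathcal Y=\ker B^*$ and with $G$ from Lemma \ref{lem:G}. Identity \eqref{eq:Q} reads
\[
\langle Q(-\A_1^*-2\omega)x,y\rangle=\langle Qx,\A^*y\rangle,\qquad x\in D(\A_1^*),\ y\in\ker B^*.
\]
By \eqref{eq:dual}, the group generator $Q(-\A_1^*-2\omega)Q^{-1}$ is again a closed loop.

Let $\|e^{t\A}\|\le Ce^{a|t|}$ on $\RR$. Fix $\lambda\in\RR$ and $s>2a+|\lambda|$. Taking $\A_1=\A$ and $\omega=s/2$, we obtain a closed loop $\A_2$ similar to $-\A^*-s$. We then take $\A_1=\A_2$ and $\omega=(s+\lambda)/2$. This is allowed because $\A_2^*+\omega$ is similar to $-\A-(s-\lambda)/2$, which is exponentially stable. We obtain a closed loop similar to $-\A_2^*-s-\lambda$, hence to $\A-\lambda$. This proves Theorem \ref{th:group}. \qed

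\subsection{Proof of Corollary \ref{cor}}

Non-resonant values of $\lambda$ exist in both cases. Under $(A_2)$ the differences $\lambda_n-\lambda_p$ form a locally finite set, and for a group their real parts are bounded. By Theorem \ref{th:crit}, the $F$-equivalence for one such value implies that $b$ is a Cauchy weight.

Conversely, let $b$ be a Cauchy weight. Then $(\re d_n)$ is bounded. Under $(A_2)$ this follows from \eqref{eq:hd2}. For a group it follows from $|\re\frac1{\lambda_n-\lambda_p}|\lesssim|\lambda_n-\lambda_p|^{-2}$ and \eqref{eq:basic}. So \eqref{eq:crit} holds for every real $\lambda$. The last assertion follows from Theorem \ref{th:group}. \qed

\section{Conclusion and perspectives}

For time-reversible systems, $F$-equivalence and rapid stabilization are the same property. For systems with a Riesz basis of eigenvectors and a scalar control, the $F$-equivalence is decided by two Cauchy matrices. They reduce to one for groups and under the spectral assumptions of \cite{HL}. The following questions are not settled here.
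\begin{itemize}
\item What replaces \eqref{eq:crit} when $\A$ does not generate a group and has Jordan blocks, or when several controls act on the same modes?
\item Which systems that violate \eqref{eq:crit} are $F$-equivalent to a resonant shift?
\item Can the linear dependence on the initial datum be removed from Theorem \ref{th:group}\,(iv)?
\end{itemize}

\appendix
\section{Appendix}

\subsection{Skew-adjoint extensions}

The next lemma is a classical result in the line of Naimark's extension theorem. We include the proof because the domain need not be dense.

\begin{lem}\label{lem:ext}
Let $S$ be a closed operator on $X$ with $\re\langle Sx,x\rangle=0$ on $D(S)$. Then $S$ has a skew-adjoint extension on a Hilbert space containing $X$.
\end{lem}

\begin{proof}
The spaces $X_\pm=(I\pm S)D(S)$ are closed, and $C_0:(I-S)x\mapsto(I+S)x$ is an isometry from $X_-$ onto $X_+$. Since $(C_0+I)(I-S)x=2x$, the operator $C_0+I$ is injective.

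Let $Z=\bigoplus_{k\in\mathbb Z}Z_k$, with $Z_0=X$, $Z_k=X_-^\perp$ for $k\ge1$, and $Z_k=X_+^\perp$ for $k\le-1$. Extend $C_0$ to a unitary operator $C_1$ on $Z$ by the shifts
\[
X_-^\perp\to Z_1\to Z_2\to\cdots\qquad\text{and}\qquad\cdots\to Z_{-2}\to Z_{-1}\to X_+^\perp ,
\]
where $X_\pm^\perp\subset Z_0$. If $C_1v=-v$, then $\|v_k\|$ is constant for $k\ge1$ and for $k\le-1$, so these components vanish. Since $v_1=0$, we have $v\in X_-$, and thus $v=0$. The Cayley transform $J=(C_1-I)(C_1+I)^{-1}$ is therefore a skew-adjoint operator. For $x\in D(S)$ it satisfies $J(2x)=(C_0-I)(I-S)x=2Sx$.
\end{proof}

\subsection{Domain of the feedback}\label{app:K}

Let $U=\CC^m$ and let $\tA=\A+BK$ be a closed loop, with $K\in\Lb(D(\tA),U)$. Set $U_0=\{w:Bw\in X\}$, and identify $X_B$ with the Hilbert space $\M_B/(\{0\}\times BU_0)$, in which $D(\A)$ embeds continuously. The graph of $\tA$ is closed, has codimension $m$ in $\M_B$, and meets $\{0\}\times BU_0$ only at $0$. So $D(\tA)$ is a closed subspace of $X_B$ of codimension $k=m-\dim U_0$.

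Choose a basis $x_1,\dots,x_k$ of a complement, and $w_j\in U$ with $\A x_j+Bw_j\in X$. Let $v_1,\dots,v_k$ be a basis of a complement of $U_0$ in $U$. Setting $Kx_j=w_j+v_j$ extends $K$ to a bounded operator on $X_B$. For $x=x_0+\sum a_jx_j$ with $x_0\in D(\tA)$, we have $\A x+BKx\in X$ if and only if $\sum a_jv_j\in U_0$, that is, $x\in D(\tA)$. Thus \eqref{eq:dom} is the domain of $\tA$.

\end{document}
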